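\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nl}{\mathcal{N}_{\lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp weak-type inequalities for families of operators]{Sharp Brezis--Van Schaftingen--Yung type inequalities for one parameter families of operators, without maximal inequalities}
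\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dom\'inguez and Milman estimated the weak $L^p$ quasinorm of $t^{-\gamma/p}T_tf(x)$, computed in both variables, by the $L^p$ norm of $\sup_t|T_tf|$. We remove the maximal function from their theorem. For every continuous semigroup, linear or not, that contracts $L^1$ and $L^\infty$, the quasinorm is \emph{equal} to $\gamma^{-1/p}\|f\|_{p}$ for all $1\le p<\infty$ and $\gamma>0$. As applications, their inequality for the Caffarelli--Silvestre extension turns out to be an identity, and the Brezis--Van Schaftingen--Yung inequality holds with a constant within a factor $1.79$ of the optimal one. For arbitrary families of such contractions the estimate survives when $p>1$. We prove that at $p=1$ it fails for spherical means, in every dimension $N\ge2$ and for every $\gamma$, and hence also for some integrable approximate identities.
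\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brezis, Van Schaftingen and Yung \cite{BVY} discovered that the $L^p$ norm of a gradient can be read off from the distribution function of a difference quotient. Let $1\le p<\infty$, $\gamma>0$, $u\in\dot W^{1,p}(\R^N)$, and put
\[
\mathcal{B}_\lambda(u)=\lambda^p\iint_{|u(x)-u(y)|>\lambda|x-y|^{1+\gamma/p}}|x-y|^{\gamma-N}\dd x\dd y .
\]
In the form given in \cite[Theorems 1.1 and 2.2]{BSVY}, the result is\footnote{Here $C$ is an absolute constant, and $k(p,N)=\int_{\mathbb{S}^{N-1}}|\langle e,\omega\rangle|^p\dd\omega$ for any unit vector $e$.}
\begin{equation}\label{bvy}
\frac{k(p,N)}{\gamma}\|\nabla u\|_p^p=\lim_{\lambda\to\infty}\mathcal{B}_\lambda(u)\le\sup_{\lambda>0}\mathcal{B}_\lambda(u)\le C\,|\mathbb{S}^{N-1}|\,\frac{5^\gamma}{\gamma}\|\nabla u\|_p^p .
\end{equation}

Dom\'inguez and Milman \cite{DM} placed \eqref{bvy} in an abstract framework. Let $(X,m)$ be a $\sigma$-finite measure space and let $\{T_t:t>0\}$ be a family of operators, not necessarily linear.\footnote{We always assume that $T_tf(x)$ is measurable in $(x,t)$.} For $\gamma\ne0$ write $\mathrm{d}w_\gamma=t^{\gamma-1}\dd t$ and
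\[
\Nl(Tf)=\lambda^p\,(m\times w_\gamma)\big(\{(x,t)\in X\times(0,\infty):|T_tf(x)|>\lambda t^{\gamma/p}\}\big).
\]
Thus $\sup_\lambda\Nl(Tf)$ is the $p$-th power of the quasinorm of $t^{-\gamma/p}T_tf(x)$ in the weak space $L(p,\infty)(m\times w_\gamma)$. Their main result \cite[Theorem 1.1]{DM} states that, for $\gamma>0$,
\begin{equation}\label{dm}
\frac1\gamma\Big\|\lim_{t\to0+}T_tf\Big\|_p^p\le\liminf_{\lambda\to\infty}\Nl(Tf)\le\sup_{\lambda>0}\Nl(Tf)\le\frac1\gamma\|T^*f\|_p^p,
\end{equation}
where $T^*f=\sup_{t>0}|T_tf|$ and the first inequality assumes convergence almost everywhere. To apply \eqref{dm} one needs a maximal theorem. This brings in an extra constant and restricts the range of $p$. In particular, it excludes $p=1$ in the main examples (cf.\ \cite[Section 2.2]{DM}).

The endpoint $p=1$ has since been reached for several specific families. Ball averages on doubling spaces, with $\gamma=1$, were treated in \cite{DM}. Dai et al.\ \cite{Dai} found the sharp range of $\gamma$ for ball averages on $\R^N$, and gave extensions to spaces of homogeneous type and applications to generators. Yang, Yuan and Zhao \cite{YYZ} dealt with rough homogeneous kernels in $L\log L$, and Wang \cite{Wang} considered an iterated weak estimate. The closest result to ours is due to Weisz, Xie and Yang \cite[Proposition 2.5]{WXY}, who obtained the exact constant $1/\gamma$ for martingales and all $p\ge1$.

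We show that the exact constant requires neither geometry nor a filtration. Write $g\prec f$ if
\[
\int_X(|g|-a)_+\dd m\le\int_X(|f|-a)_+\dd m\qquad\text{for all }a>0.
\]
This is the Hardy--Littlewood--P\'olya order. It is equivalent to $g^{**}\le f^{**}$, where $f^{**}(r)=\frac1r\int_0^rf^*$ and $f^*$ is the decreasing rearrangement (cf.\ \cite{BS}).

\begin{theorem}\label{main}
Let $1\le p<\infty$, $\gamma>0$ and $f\in L^p(X,m)$. Suppose that
\begin{equation}\label{mono}
T_tf\prec T_{t'}f\prec f\qquad\text{whenever }0<t'<t.
\end{equation}
\begin{enumerate}[\upshape(i)]
\item For every $\lambda>0$ we have $\Nl(Tf)\le\frac1\gamma\|f\|_p^p$.
\item If moreover $T_tf\to f$ locally in measure as $t\to0+$, then
\begin{equation}\label{identity}
\sup_{\lambda>0}\Nl(Tf)=\lim_{\lambda\to\infty}\Nl(Tf)=\frac1\gamma\|f\|_p^p .
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{mono} holds for martingales. More importantly, it holds for every semigroup that contracts $L^1$ and $L^\infty$, whether or not it is symmetric, positive or linear, and whether or not it has a maximal inequality (cf.\ Section \ref{sec:semi}).

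The proof of (i) is short enough to be given at once. For any $\gamma\neq0$ the substitution $b=\lambda^pt^\gamma$ gives
\begin{equation}\label{curve}
|\gamma|\,\Nl(Tf)=\int_0^\infty m\big(\{|T_{\tau(b)}f|^p>b\}\big)\dd b,\qquad\tau(b)=(b/\lambda^p)^{1/\gamma}.
\end{equation}
Let $\Phi(t,b)=\int_X(|T_tf|^p-b)_+\dd m$. For $b>0$ the convex function $x\mapsto(x^p-b)_+$ is a superposition, with positive weights, of the functions $(x-a)_+$. By \eqref{mono}, $\Phi$ is therefore nonincreasing in $t$ and bounded by $\|f\|_p^p$. Put $\phi(b)=\Phi(\tau(b),b)$. Since $\gamma>0$, the function $\tau$ increases, so for $b>h>0$,
\[
h\,m\big(\{|T_{\tau(b)}f|^p>b\}\big)\le\Phi(\tau(b),b-h)-\Phi(\tau(b),b)\le\phi(b-h)-\phi(b).
\]
The integral of the right-hand side over any interval $(h,B)$ is at most $\int_0^h\phi\le h\|f\|_p^p$. Dividing by $h$ and letting $B\to\infty$ and $h\to0$, we obtain (i).

Without monotonicity, \eqref{curve} still improves \eqref{dm} in its full generality. The distribution function of the supremum can be replaced by the supremum of the distribution functions,
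\[
d_f(a)=\sup_{t>0}m(\{|T_tf|>a\})\le m(\{T^*f>a\}).
\]

\begin{theorem}\label{general}
Let $1\le p<\infty$ and $\gamma\ne0$, and let $\{T_t\}$ be an arbitrary family.
\begin{enumerate}[\upshape(i)]
\item We have $\sup_\lambda\Nl(Tf)\le\frac{p}{|\gamma|}\int_0^\infty a^{p-1}d_f(a)\dd a$. If $p>1$ and $T_tf\prec f$ for all $t$, the right-hand side is at most $\frac1{|\gamma|}\big(\frac p{p-1}\big)^p\|f\|_p^p$.
\item If $T_tf\to g$ locally in measure as $t\to0+$, then $\liminf_{\lambda^\gamma\to\infty}\Nl(Tf)\ge\frac1{|\gamma|}\|g\|_p^p$. If the convergence is in measure and the integral in {\upshape(i)} is finite, then the limit exists and equals $\frac1{|\gamma|}\|g\|_p^p$.
\end{enumerate}
\end{theorem}

We give two applications of Theorem \ref{main} to smoothness. First, the upper constant in \eqref{bvy} can be replaced by $1.79\,k(p,N)/\gamma$ (cf.\ Theorem \ref{ergodic}). The second application concerns fractional powers. By a \emph{contraction semigroup} $S_t=e^{-t\sA}$ we mean a strongly continuous semigroup of linear contractions of $L^1(X,m)$ that do not increase the $L^\infty$ norm. Such a semigroup acts on every $L^p$, $p<\infty$. For $0<s<1$, the Caffarelli--Silvestre extension of $f$ is (cf.\ \cite{CS,ST})
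\begin{equation}\label{ext}
U_f(\cdot,t)=\int_0^\infty q(u)\,S_{t^2u/4}f\dd u,\qquad q(u)=\frac{u^{-s-1}e^{-1/u}}{\Gamma(s)}.
\end{equation}
In \cite[Section 7]{DM}, for $p>1$, $\gamma=1$, smooth $f$ and various operators $\sA$, the norm $\|\sA^sf\|_p$ is bounded from above by a weak quasinorm of $U_f-f$. The two quantities are in fact equal.

\begin{theorem}\label{cs}
Let $e^{-t\sA}$ be a contraction semigroup, and let $0<s<1$, $1\le p<\infty$, $\gamma>0$. For every $f$ in the domain of $\sA^s$ in $L^p(X,m)$,
\begin{equation}\label{csid}
\bigg\|\frac{U_f(x,t)-f(x)}{t^{2s+\gamma/p}}\bigg\|_{L(p,\infty)(m\times w_\gamma)}=\frac{c_s}{\gamma^{1/p}}\|\sA^sf\|_p,\qquad c_s=\frac{\Gamma(1-s)}{4^s\Gamma(1+s)}.
\end{equation}
If $p>1$, the left-hand side is infinite for every other $f\in L^p(X,m)$.
\end{theorem}

For example, for the Poisson extension $P[f]$, the quasinorm of $t^{-1-1/p}(P[f]-f)$ in $L(p,\infty)(\R^{N+1}_+)$ is exactly $\|(-\Delta)^{1/2}f\|_p$.

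Comparing Theorems \ref{main} and \ref{general}, one would like to drop the monotonicity at $p=1$, at least for the dilates of a fixed probability measure on $\R^N$. The natural test is the family of spherical means
\[
\sigma_t*f(x)=\int_{\mathbb{S}^{N-1}}f(x-t\omega)\dd\sigma(\omega),
\]
where $\sigma$ is normalized surface measure. In \cite[Section 3.6]{DM} they are treated for $p>N/(N-1)$ through the maximal theorems of Stein \cite{Stein} and Bourgain \cite{Bourgain}. We determine the full range.

\begin{theorem}\label{sphere}
Let $N\ge2$, $\gamma\ne0$, $1\le p<\infty$ and $T_tf=\sigma_t*f$. The inequality
\begin{equation}\label{sph}
\sup_{\lambda>0}\Nl(Tf)\le C\|f\|_p^p,\qquad f\in L^p(\R^N),
\end{equation}
holds for some finite $C$ if and only if $p>1$.
\end{theorem}

The failure at $p=1$ is the hardest result of the paper. It owes a key idea to the recent disproof, by Lai and Liu \cite{LL}, of the weak type $(1,1)$ of the lacunary spherical maximal operator. They reserve a small set of directions for several radii, and then concentrate the function in the remaining directions by means of randomly placed small copies of a fixed density. Their construction handles a finite set of radii and a fixed height. Here we need a set of radii of positive measure and the heights $t^\gamma$, and we obtain them from a Besicovitch-type arrangement of the reserved directions. No result of \cite{LL} is used.

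The paper has three parts. Sections \ref{sec:proofs} and \ref{sec:appl} complete the proofs of Theorems \ref{main} and \ref{general} and give examples. Section \ref{sec:cs} is devoted to Theorem \ref{cs}. Section \ref{sec:sph}, which can be read independently, contains the proof of Theorem \ref{sphere}.

\section{Weak-type estimates without maximal operators: Proof of Theorems \ref{main} and \ref{general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{general}]
The integrand in \eqref{curve} is at most $d_f(b^{1/p})$, which gives the first claim of (i). If $T_tf\prec f$, then $(T_tf)^*\le(T_tf)^{**}\le f^{**}$, so $d_f(a)\le|\{f^{**}>a\}|$. Hardy's inequality $\|f^{**}\|_p\le\frac p{p-1}\|f\|_p$ gives the second claim.

For (ii), note that $\tau(b)\to0$ for each $b$ as $\lambda^\gamma\to\infty$. Local convergence in measure implies
\[
\liminf_{t\to0+}m(\{|T_tf|^p>b\})\ge m(\{|g|^p>b\}),
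\]
and we apply Fatou's lemma in \eqref{curve}. Under the additional assumptions, the integrand converges to $m(\{|g|^p>b\})$ for all but countably many $b$, and it is dominated by the integrable function $d_f(b^{1/p})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) was established in the Introduction. Together with Theorem \ref{general}(ii) it yields \eqref{identity}.
\end{proof}

\begin{remark}
Monotonicity is necessary in the following sense. Let $p=1$ and suppose that $\|T_tf\|_1=\|f\|_1$ for all $t$. Our proof bounds the integral in \eqref{curve} by $\|f\|_1$ for \emph{every} nondecreasing function $\tau$. If $\tau=t'$ on $(0,a)$ and $\tau=t>t'$ on $[a,\infty)$, this integral equals
\[
\|f\|_1-\int_X(|T_{t'}f|-a)_+\dd m+\int_X(|T_tf|-a)_+\dd m .
\]
So the bound for all such $\tau$ forces $T_tf\prec T_{t'}f$.
\end{remark}

\section{Examples and applications of Theorem \ref{main}}\label{sec:appl}

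\subsection{Linear and nonlinear semigroups}\label{sec:semi}
Let $S$ be a map of $L^p(X,m)$ into itself such that
\begin{equation}\label{contr}
\|Sf-Sg\|_1\le\|f-g\|_1,\qquad\|Sf\|_\infty\le\|f\|_\infty .
\end{equation}
Then $Sf\prec f$, by a classical truncation argument. Indeed, let $f_a=f\min\{1,a/|f|\}$. Then $|Sf_a|\le a$, so $(|Sf|-a)_+\le|Sf-Sf_a|$, while $\|f-f_a\|_1=\int(|f|-a)_+\dd m$. If $T_t=T_{t-t'}T_{t'}$, we may apply this to $S=T_{t-t'}$ and to $S=T_{t'}$, and we obtain \eqref{mono}.

\begin{corollary}
Let $1\le p<\infty$ and $\gamma>0$. Let $\{T_t\}$ be a semigroup of maps of $L^p(X,m)$ satisfying \eqref{contr}. If $T_tf\to f$ locally in measure as $t\to0+$, then \eqref{identity} holds.
\end{corollary}

This turns into identities, now valid also for $p=1$, the equivalences of \cite[Section 3]{DM} for symmetric Markov semigroups, for H\"ormander's semigroups with $\operatorname{tr}B\ge0$, and for the heat and Poisson semigroups on $\R^N$ and on the sphere. It applies to nonlinear flows, such as the porous medium equation in $L^1(\R^N)$. It also covers the translation semigroup, for which \eqref{dm} gives no upper bound.

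\subsection{Self-decomposable averages}
For a finite measure $\mu$ on $[0,\infty)$ let $\hat\mu(z)=\int e^{-zu}\dd\mu(u)$. The following criterion singles out a class of self-decomposable laws (cf.\ \cite[Chapter 3]{Sato}).

\begin{proposition}\label{sd}
Let $\mu$ be a probability measure on $[0,\infty)$ such that
\begin{equation}\label{levy}
-z\,\hat\mu'(z)/\hat\mu(z)=\int_0^\infty(1-e^{-zu})\dd\eta(u),\qquad z>0,
\end{equation}
for some finite positive measure $\eta$. Let $\{S_t\}$ be a contraction semigroup and $T_t=\int S_{tu}\dd\mu(u)$. Then \eqref{mono} holds, and $T_tf\to f$ in $L^p$, for every $f\in L^p(X,m)$, $1\le p<\infty$.
\end{proposition}

\begin{proof}
For $c>1$, integration of \eqref{levy} gives
\[
\frac{\hat\mu(cz)}{\hat\mu(z)}=\exp\Big(-\int_1^c\int_0^\infty(1-e^{-zru})\dd\eta(u)\frac{\mathrm{d}r}r\Big).
\]
This is the Laplace transform of a compound Poisson probability measure $\pi_c$. Hence $T_{ct}=\big(\int S_{tu}\dd\pi_c(u)\big)T_t$, and both factors satisfy \eqref{contr}. The convergence follows from the strong continuity of $S_t$.
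\end{proof}

\subsection{Ergodic averages and the Brezis--Van Schaftingen--Yung formula}
Let $\mathsf{c}=0.577\ldots$ be Euler's constant, so that $e^{\mathsf{c}}=1.781\ldots$

\begin{theorem}\label{ergodic}
Let $1\le p<\infty$ and $\gamma>0$. Let $\{S_t\}$ be a positive contraction semigroup and $M_t=\frac1t\int_0^tS_u\dd u$. Then
\[
\frac1\gamma\|f\|_p^p\le\sup_{\lambda>0}\Nl(Mf)\le\frac{e^{\mathsf{c}}}\gamma\|f\|_p^p,\qquad f\in L^p(X,m).
\]
In particular, for all $N\ge1$ and $u\in\dot W^{1,p}(\R^N)$,
\begin{equation}\label{newbvy}
\sup_{\lambda>0}\mathcal{B}_\lambda(u)\le e^{\mathsf{c}}\,\frac{k(p,N)}\gamma\|\nabla u\|_p^p .
\end{equation}
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{general}(ii). Dickman's function $\varrho$ is nonnegative, equals $1$ on $[0,1]$, and has Laplace transform $e^{\mathsf{c}}\exp\big(-\int_0^z(1-e^{-r})\frac{\mathrm{d}r}{r}\big)$ (cf.\ \cite[Chapter III.5]{Ten}). Thus $\mathrm{d}\mu=e^{-\mathsf{c}}\varrho(u)\dd u$ is a probability measure satisfying \eqref{levy} with $\eta=\delta_1$. With $T_t$ as in Proposition \ref{sd}, Jensen's inequality and positivity give
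\[
|M_tf|^p\le M_t(|f|^p)\le T_t(e^{\mathsf{c}}|f|^p).
\]
The upper bound follows from Theorem \ref{main}(i) with exponent $1$.

For \eqref{newbvy}, pass to polar coordinates $y=x+t\omega$. The quotient $(u(x+t\omega)-u(x))/t$ is the ergodic average of $\langle\nabla u,\omega\rangle$ for the translations in the direction $\omega$. Apply the upper bound and integrate in $\omega$.
\end{proof}

\begin{remark}
We have not determined the best factor in \eqref{newbvy}. It is at least $1$ by \eqref{bvy}, and for $N=p=1$ it is strictly larger than $1$, whatever $\gamma$ is. To see this, take $f=1+\varepsilon\cos x$ on the circle with normalized measure. Then
\[
M_tf=1+\varepsilon\chi(t)\cos(x+t/2),\qquad\chi(t)=\frac{\sin(t/2)}{t/2}.
\]
Since $\chi^2$ increases just to the right of $2\pi$, we can choose $\lambda$ so that $\beta=\chi\circ\tau$ satisfies $\beta(1)\beta'(1)>0$. By \eqref{curve}, $\gamma\Nl(Mf)$ is the mean over $\theta$ of the measure of $\{b>0:b<1+\varepsilon\beta(b)\cos\theta\}$. For small $\varepsilon$ this set is an interval of length
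\[
1+\varepsilon\beta(1)\cos\theta+\varepsilon^2\beta(1)\beta'(1)\cos^2\theta+O(\varepsilon^3),
\]
whose mean exceeds $1=\|f\|_1$. Only bounded values of $t$ contribute, so we obtain an example on $\R$ by taking $u'=f$ on many periods and $u'=0$ elsewhere.
\end{remark}

\section{Brezis--Van Schaftingen--Yung identities via Caffarelli--Silvestre extensions}\label{sec:cs}

As usual, $\sA^s$ is the closure of the operator $f\mapsto\frac{s}{\Gamma(1-s)}\int_0^\infty(f-S_uf)u^{-s-1}\dd u$ defined on the domain of $\sA$. The proof of Theorem \ref{cs} rests on the following fact about the density $q$ in \eqref{ext}.

\begin{proposition}\label{renewal}
Let $0<s<1$ and $g(u)=(uq(u))'=(1/u-s)q(u)$. The continuous solution $\eta=g+q*g+q*q*g+\cdots$ of the renewal equation $\eta=g+q*\eta$ is positive on $(0,\infty)$.
\end{proposition}

Its proof is given in Section \ref{sec:renewal}. We first deduce the theorem.

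\begin{proof}[Proof of Theorem \ref{cs}]
Consider the probability density
\[
\kappa(u)=\frac{s}{\Gamma(1-s)}\,u^{s-1}(1-e^{-1/u}).
\]
The substitution $u=1/(zv)$ shows that $\int_0^\infty u^{s-1}e^{-1/u}e^{-zu}\dd u=\Gamma(s)z^{-s}\hat q(z)$. Therefore
\begin{equation}\label{symbol}
1-\hat q(z)=c_s(4z)^s\hat\kappa(z).
\end{equation}
We claim that, on the domain of $\sA^s$,
\begin{equation}\label{average}
\frac{f-U_f(\cdot,t)}{t^{2s}}=c_s\int_0^\infty\kappa(u)\,S_{t^2u/4}\,\sA^sf\dd u .
\end{equation}
If $f=(1+\sA)^{-1}h$, each side has the form $\int S_uh\dd\nu(u)$ for a finite measure $\nu$. By \eqref{symbol} the two measures have the same Laplace transform, so they coincide. The general case follows by taking the closure.

Since $\hat g(z)=-z\hat q'(z)$, logarithmic differentiation of \eqref{symbol} gives
\[
-\frac{z\hat\kappa'(z)}{\hat\kappa(z)}=s-\frac{\hat g(z)}{1-\hat q(z)}=s-\hat\eta(z).
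\]
The left-hand side tends to $0$ as $z\to0+$. As $\eta\ge0$, it follows that $\int_0^\infty\eta=s$, and hence that $\kappa$ satisfies \eqref{levy}. By Proposition \ref{sd}, the averages in \eqref{average} satisfy the hypotheses of Theorem \ref{main} for the function $\sA^sf$. This proves \eqref{csid}.

Now let $p>1$, and suppose that $f\in L^p$ makes the left-hand side of \eqref{csid} finite. The operators $R_n=n(n+\sA)^{-1}$, acting in the variable $x$, are contractions of $L^1(m\times w_\gamma)$ and of $L^{2p}(m\times w_\gamma)$. By interpolation they are uniformly bounded on $L(p,\infty)(m\times w_\gamma)$. They commute with the extension, and $R_nf$ lies in the domain of $\sA$. So \eqref{csid}, applied to $R_nf$, shows that $\sup_n\|\sA^sR_nf\|_p<\infty$. Since $R_nf\to f$, the space $L^p$ is reflexive and the graph of $\sA^s$ is weakly closed, $f$ belongs to the domain of $\sA^s$.
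\end{proof}

\subsection{Proof of Proposition \ref{renewal}}\label{sec:renewal}
We use a first zero argument, as in Kaluza's theorem on log-convex kernels \cite{Kal}. Let $Q(x)=\int_x^\infty q$. Integrating the renewal equation gives
\begin{equation}\label{tail}
(Q*\eta)(u)=uq(u).
\end{equation}
Since $g>0$ on $(0,1/s)$, we have $\eta>0$ on $(0,1/s]$. Suppose that $\eta$ has a first positive zero $u$. Then $u>1/s$ and
\begin{equation}\label{zero}
(q*\eta)(u)=(s-1/u)q(u).
\end{equation}

We first bound $\eta$ near $u$. We have $q'(v)/q(v)=v^{-2}-(s+1)v^{-1}\ge-1$, so $q(v-x)\le e^xq(v)$ for $0\le x<v$. Consequently $(q*\eta)(u-x)\le e^x(q*\eta)(u)$. For $0\le x\le1/2$ we have $u-x\ge1/(s+1)$, and $q$ decreases beyond that point, so also $q(u-x)\ge q(u)$. Inserting these bounds and \eqref{zero} into the renewal equation, we find
\[
\eta(u-x)\le q(u)\Big(\frac{xe^x}{u(u-x)}+s(e^x-1)\Big)\le s\,q(u)(2xe^x+e^x-1).
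\]
Hence
\begin{equation}\label{near}
\int_0^{1/2}\eta(u-x)\dd x\le\frac s2\,q(u).
\end{equation}

Next we compare $q$ with $Q$. The function
\[
\frac{Q(x)}{q(x)}=x\int_0^1v^{s-1}e^{(1-v)/x}\dd v=\sum_{n\ge0}\frac{x^{1-n}}{s(s+1)\cdots(s+n)}
\]
is convex. Comparison with a geometric series shows that at $x=u$ it is at most $1/c$, where
\[
c=\frac su\Big(1-\frac1{(s+1)u}\Big)\le\frac{s^2}{s+1}.
\]
The last inequality uses $1/u<s<(s+1)/2$. At $x=1/2$,
\[
\frac{2s^2}{s+1}\,\frac{Q(1/2)}{q(1/2)}\le\frac s{s+1}+\frac{2s}{(s+1)^2}+\frac{2(e^2-3)\,s}{(s+1)^2(s+2)}\le\frac12+\frac12+1,
\]
because $2(e^2-3)<9$ and $(s+1)^2(s+2)-9s=s^3+(2s-1)^2+1>0$. So $Q/q\le1/c$ at $x=1/2$ too, and by convexity $q\ge cQ$ on $[1/2,u]$.

Finally, \eqref{zero}, \eqref{tail}, \eqref{near} and $Q\le1$ yield
\[
s-\frac1u\ge\frac{c}{q(u)}\int_{1/2}^uQ(x)\eta(u-x)\dd x\ge c\Big(u-\frac s2\Big)\ge s-\frac{s}{(s+1)u}-\frac{s^2}{2u}.
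\]
This says that $1\le\frac s{s+1}+\frac{s^2}2$, which is false for $s<1$. \qed

\section{Spherical means: Proof of Theorem \ref{sphere}}\label{sec:sph}

For $p>1$, inequality \eqref{sph} follows from Theorem \ref{general}(i), since convolution with $\sigma_t$ satisfies \eqref{contr}. From now on $p=1$. In this section $|\cdot|$ denotes Lebesgue measure and $s$ denotes a slope. We shall repeatedly use that, by Fatou's lemma, the measure of a strict superlevel set is lower semicontinuous under convergence in measure.

\subsection{Reduction to the plane}
Let $N\ge3$, let $B$ be the unit ball of $\R^{N-2}$, and let $\phi_\varepsilon$ be a mollifier on $\R^{N-2}$. The projection of $\sigma$ onto $\R^{N-2}$ is the uniform distribution on $B$. Hence, for $0\le g\in L^1(\R^2)$, the functions $\sigma_t*(g\otimes\phi_\varepsilon)$ converge in $L^1(\R^N)$ to
\[
|B|^{-1}t^{2-N}\,(\sigma_\varrho*g)(x)\,\one_{\{|x'|<t\}},\qquad\varrho=\sqrt{t^2-|x'|^2},\quad(x,x')\in\R^2\times\R^{N-2},
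\]
where $\sigma_\varrho*g$ is the circular mean. Restrict to $|x'|<\varrho$, where $\varrho\le t\le\sqrt2\varrho$, and use $t\dd t=\varrho\dd\varrho$. We see that \eqref{sph} in $\R^N$ implies \eqref{sph} in $\R^2$ with $\gamma$ replaced by $\gamma+N-2$. If this exponent is $0$, the planar inequality is false, since $\sigma_t*g\to g$ and $\int_0^1\mathrm{d}t/t=\infty$. It remains to treat $N=2$ and $\gamma\ne0$.

\subsection{A bootstrap argument}
Let $\mathbb{I}=[0,1/2]$, and for $\tau\in\mathbb{I}$ let $e_\tau=(-\tau,\sqrt{1-\tau^2})$. For an integrable function $F$ on $\R^2\times\mathbb{I}$ and a Borel set $T\subset(0,\infty)$ define
\[
\cA_tF(x)=\int_{\mathbb{I}}F(x-te_\tau,\tau)\dd\tau,\qquad\cG_T(F)=\int_T|\{\cA_tF>t^\gamma\}|\,t^{\gamma-1}\dd t .
\]
Note that $\|\cA_tF\|_1\le\|F\|_1$, and that $0\le F\le g\otimes\one_{\mathbb{I}}$ implies $\cA_tF\le2\pi\,\sigma_t*g$. Suppose, for a contradiction, that \eqref{sph} holds. Then
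\begin{equation}\label{false}
\cG_{(0,\infty)}(F)\le C'\|g\|_1\qquad\text{whenever }0\le F\le g\otimes\one_{\mathbb{I}} .
\end{equation}

Let $\mathcal{D}$ be the class of bounded nonnegative functions on $\R^2$ with compact support. A \emph{test} $(J,T,\mathcal{P},\varepsilon)$ consists of an interval $J\subset\mathbb{I}$, a compact interval $T\subset(0,\infty)$, a finite family $\mathcal{P}$ of subintervals of $\mathbb{I}$ that do not overlap $J$, and a number $\varepsilon>0$. We say that $g\in\mathcal{D}$ \emph{imitates} $f\in\mathcal{D}$ for this test if $\|g\|_1=\|f\|_1$ and
\begin{equation}\label{imit}
\int_T\big\|\cA_t\big((g-f)\otimes\one_P\big)\big\|_1\dd t<\varepsilon\qquad\text{for all }P\in\mathcal{P}.
\end{equation}
The next proposition says that a fixed fraction of the directions in $J$ can be used with arbitrarily high efficiency, almost without disturbing the directions outside $J$.

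\begin{proposition}\label{key}
For every $\alpha>0$ there is $c=c(\alpha,\gamma)>0$ with the following property. For every $f\in\mathcal{D}$ and every test there are an imitation $g$ of $f$ and a function $0\le F\le g\otimes\one_J$ such that
\[
\cG_{T^c}(F)\ge\alpha\|F\|_1+c\,|J|\,\|f\|_1 .
\]
\end{proposition}

The proof occupies Sections \ref{sec:dens} and \ref{sec:key}. Granting it, we complete the argument.

\begin{proof}[Proof of Theorem \ref{sphere}]
Call $\beta\ge0$ \emph{attainable} if, for every $f\in\mathcal{D}$ and every test, some imitation $g$ of $f$ satisfies $\cG_{T^c}(g\otimes\one_J)\ge\beta|J|\|f\|_1$. Clearly $0$ is attainable. Fix $\alpha>0$ and let $c$ be as in Proposition \ref{key}. We show that if $\beta\le\alpha$ is attainable, then so is $\beta+c/2$. It follows that every $\alpha$ is attainable, which contradicts \eqref{false}.

Fix $f\ne0$ and a test. Take $g$ and $F$ from Proposition \ref{key}, with $\varepsilon/2$ in place of $\varepsilon$. Split $J$ into equal intervals $J_1,\dots,J_n$ and replace $F$ by its averages in $\tau$ over them. This preserves $\|F\|_1$ and, for large $n$, decreases $\cG_{T^c}(F)$ by at most $\frac c4|J|\|f\|_1$. Now $F=\sum_l(a_lg)\otimes\one_{J_l}$ with functions $0\le a_l\le1$ on $\R^2$. For $E\subset\{1,\dots,n\}$ put
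\[
g_E=g\prod_{l\in E}a_l\prod_{l\notin E}(1-a_l),\qquad P_E=\bigcup_{l\in E}J_l .
\]
Then
\begin{equation}\label{pieces}
g=\sum_Eg_E,\qquad F=\sum_Eg_E\otimes\one_{P_E}.
\end{equation}

We go through the pairs $(E,l)$ with $l\notin E$ one at a time. At each step we modify $g_E$ and $P_E$, and redefine $g$ and $F$ by \eqref{pieces}. First choose a compact interval $T'\supset T$ such that $\cG_{T'\setminus T}(F)$ is as close as we wish to $\cG_{T^c}(F)$, which is finite by \eqref{false}. Apply the attainability of $\beta$ to $g_E$ and the test
\[
\big(J_l,\ T',\ \mathcal{P}\cup\{J_{l'}:l'\ne l\},\ \varepsilon'\big).
\]
Replace $g_E$ by the resulting imitation $\tilde g_E$, and $P_E$ by $P_E\cup J_l$.

The new $F$ dominates both $F+(\tilde g_E-g_E)\otimes\one_{P_E}$ and $\tilde g_E\otimes\one_{J_l}$. By the first bound and lower semicontinuity, $\cG_{T'\setminus T}$ decreases arbitrarily little if $\varepsilon'$ is small. By the second, $\cG_{(T')^c}$ is now at least $\beta|J_l|\|g_E\|_1$.

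At the end $F=g\otimes\one_J$, and $g$ imitates $f$ provided the numbers $\varepsilon'$ were small enough. The masses $\|g_E\|_1$ never change. So the gains add up to $\beta(|J|\|f\|_1-\|F_0\|_1)$, where $F_0$ is the initial $F$. Keeping the total of all losses below $\frac c2|J|\|f\|_1$, we obtain
\[
\cG_{T^c}(g\otimes\one_J)\ge\alpha\|F_0\|_1+\frac c2|J|\|f\|_1+\beta\big(|J|\|f\|_1-\|F_0\|_1\big)\ge\Big(\beta+\frac c2\Big)|J|\|f\|_1 .\qedhere
\]
\end{proof}

\subsection{Two planar densities}\label{sec:dens}
For $u\in\mathcal{D}$ let $\cR_su(b)=\int_\R u(z,b+sz)\dd z$. As in \cite[Lemma 2.1]{LL}, we produce large level sets from the Cauchy--Schwarz inequality. If $\phi\ge0$ has integral $M$ and vanishes off a set of measure at most $V$, then
\begin{equation}\label{pz}
\Big|\Big\{\phi>\frac M{2V}\Big\}\Big|\ge\frac{M^2}{4\|\phi\|_2^2}.
\end{equation}
Both of our densities are variants of the digit construction of Besicovitch sets (cf.\ \cite{Keich}). A \emph{staircase} with base $D$ and $k$ digits is a probability density
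\[
u=D^k\sum_{d\in\{0,\dots,D-1\}^k}\one_{S_d},\qquad S_d=\Big(\sum_{j=1}^kd_jD^{-j},\ \varphi_d\Big)+[0,D^{-k})^2,
\]
where the $\varphi_d$ are real numbers. The next lemma is a localized form of the usual $L^2$ argument for projections.

\begin{lemma}\label{stair}
Let $u$ be a staircase, and let $\theta_j\in\R$ and $\Delta_j>0$ for $1\le j\le k$. Suppose that, above each $D$-adic interval of length $D^{1-j}$, the oscillation of $y_2-\theta_jy_1$ on $\{u>0\}$ is at most $\Delta_jD^{-j}$. Then, for all $s$ and $j$, and every interval $I$,
\begin{align}
|\{\cR_su>0\}|&\le\Delta_j+|s-\theta_j|,\label{supp}\\
\int_I\|\cR_su\|_2^2\dd s&\le|I|+2\sum_{j=1}^k\min\Big\{D,\frac{\Delta_j}{\operatorname{dist}(\theta_j,I)}\Big\}.\label{energy}
\end{align}
\end{lemma}

\begin{proof}
The set in \eqref{supp} is covered by $D^{j-1}$ intervals of length $\Delta_jD^{-j}+|s-\theta_j|D^{1-j}$.

For \eqref{energy}, expand the square. Since $\cR_s(D^k\one_{S_d})\le1$, the diagonal terms contribute at most $|I|$. By the change of variables $(s,b)\mapsto(b+sz,b+sz')$, the other terms contribute
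\[
\iint\one_I\Big(\frac{y_2-y_2'}{y_1-y_1'}\Big)\frac{u(y)u(y')}{|y_1-y_1'|}\dd y\dd y',
\]
where the integral is over pairs in different squares. Consider the pairs for which $y_1$ and $y_1'$ first differ in the $j$-th digit, and put $h=|y_1-y_1'|$. The integrand vanishes unless
\[
h\le h_j:=D^{-j}\min\{D,\Delta_j/\operatorname{dist}(\theta_j,I)\}.
\]
The first marginal of $u$ is uniform on $[0,1)$, and $y_1,y_1'$ are separated by a multiple of $D^{-j}$. So on these pairs $h$ has density at most $2D^jh$, and their contribution is at most $2D^jh_j$.
\end{proof}

The first density has projections of height about $\rho^{-1-\gamma}$ at slope $\rho$. It will tell us which directions to reserve.

\begin{lemma}\label{kakeya}
For every $\Lambda>0$ there are an integer $L$, a number $\lambda>0$ and a staircase $v$ with base $2$, made of $K\ge10$ squares contained in $[0,1]^2$, such that
\[
\int_{2^{-L}}^1\lambda\rho^{-1-\gamma}\,|\{\cR_\rho v>\lambda\rho^{-1-\gamma}\}|\,\frac{\mathrm{d}\rho}\rho\ge\Lambda .
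\]
\end{lemma}

\begin{proof}
The constants $C,c$ below depend only on $\gamma$. Given $L$, let $B$ be large. Put $\theta_1=1$ and $\theta_{j+1}=\theta_j-\delta_j$, where $\delta_j=\theta_j^{1+\gamma}/B$ as long as $\theta_j>2^{-L}$, say for $j\le k_0$, and $\delta_j=0$ afterwards. For $B$ large enough we have $\delta_j\le\theta_j/4$ and $\delta_{j+1}\le\frac32\delta_j$ for all $j$, and $B2^{l\gamma}\ge L$ for $1\le l\le L$.

Choose $k\ge4$ so large that $2^{1+k_0-k}\le\min_{j\le k_0}\delta_j$, and let $v$ be the staircase with $\varphi_d=\sum_{j\le k}\theta_jd_j2^{-j}$. For $i>j$ we have $\theta_j-\theta_i\le2(3/2)^{i-j}\delta_j$. Therefore Lemma \ref{stair} applies with
\[
\Delta_j=6\delta_j+2^{1+j-k},
\]
and $\Delta_j\le7\delta_j$ for $j\le k_0$.

Let $1\le l\le L-1$, $I_l=[2^{-l},2^{1-l}]$ and $a_l=B2^{l(1+\gamma)}$. For $\rho\in I_l$ choose $j\le k_0$ with $\theta_{j+1}\le\rho\le\theta_j$. Then \eqref{supp} gives $|\{\cR_\rho v>0\}|\le8\delta_j\le C/a_l$.

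To use \eqref{energy} with $I=I_l$, we split the indices into three groups.
\begin{itemize}
\item At most $CB2^{l\gamma}$ indices $j\le k_0$ have $\theta_j\in[2^{-l-1},2^{2-l}]$.
\item The other $j\le k_0$ have $\operatorname{dist}(\theta_j,I_l)\ge\theta_j/2$. They contribute at most $C\sum_j\delta_j/\theta_j\le CL$.
\item For $j>k_0$ the distance is at least $2^{-L}$. These indices contribute at most $2\sum_{j\le k}\min\{2,2^{1+j-k+L}\}\le CL$.
\end{itemize}
Hence $\int_{I_l}\|\cR_\rho v\|_2^2\dd\rho\le CB2^{l\gamma}=C|I_l|a_l$. By \eqref{pz} on $I_l\times\R$, we have $\cR_\rho v(b)>ca_l$ on a set of pairs $(\rho,b)$ of measure at least $c|I_l|/a_l$. Take $\lambda=c'B$ with $c'=c'(\gamma)$ small. Then each $I_l$ contributes to the integral at least a positive constant depending only on $\gamma$, and it suffices to take $L$ large.
\end{proof}

Let $K\ge10$ and $h>0$. We call the line $y_2=b+sy_1$ \emph{$h$-rich} for $u$ if there is a $K$-adic interval $Q\subset[0,1)$ whose $K$ children $Q_0,\dots,Q_{K-1}$, listed from left to right, all satisfy
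\begin{equation}\label{rich}
\int_{Q_d}u(z,b+sz)\dd z\ge h.
\end{equation}
The second density has many rich lines with slopes in $[0,1]$, while its other projections stay bounded in $L^2$ on average.

\begin{lemma}\label{block}
Let $K\ge10$. There are $c_K,C_K>0$ such that, for all large $k$, some probability density $u\in\mathcal{D}$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item For every bounded interval $I$ we have $\int_I\|\cR_su\|_2^2\dd s\le|I|+C_K/\operatorname{dist}(I,[0,1])$.
\item The pairs $(s,b)\in[0,1]\times\R$ that define $\frac k{20}$-rich lines have measure at least $c_K/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_{j,d}$, for $1\le j\le k$ and $0\le d<K$, be independent and uniform on $[0,1]$. Let $u$ be the staircase with base $K$ and
\[
\varphi_d=\frac1k\sum_{j=1}^k\big(jd_j+4K\xi_{j,d_j}\big)K^{-j}.
\]
For every value of $\xi$, Lemma \ref{stair} applies with $\theta_j=j/k$ and $\Delta_j=(2+8K)/k+2K^{j-k}$. This gives (i), and also
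\begin{equation}\label{total}
\int_0^1\|\cR_su\|_2^2\dd s\le3Kk .
\end{equation}

Fix $s\in[1/4,1/2]$, and put $i=\lfloor ks\rfloor$ and $W=4K^{1-i}/k$. Let $Q$ be a $K$-adic interval of length $K^{1-i}$. As a function of $b$, the integral in \eqref{rich} equals
\[
\phi\big(b-b_Q-(\theta_i-s)dK^{-i}-W\xi_{i,d}\big).
\]
Here $b_Q$ involves only the $\xi_{j,\cdot}$ with $j<i$. The function $\phi$ is the same for all $Q$ and $d$, and involves only the $\xi_{j,\cdot}$ with $j>i$. It has integral $K^{-i}$, and $K^i\|\phi\|_2^2\le\|\cR_su\|_2^2$ by positivity. For large $k$ it vanishes off an interval of length
\[
\Delta_{i+1}K^{-i-1}+|s-\theta_{i+1}|K^{-i}\le10K^{-i}/k .
\]
By \eqref{pz}, the set $S=\{\phi>k/20\}$ satisfies $|S|/W\ge k/(16K\|\cR_su\|_2^2)$.

The $K$ sets $S+(\theta_i-s)dK^{-i}$ lie in a common interval $[\beta,\beta+W/2]$. Condition on all $\xi_{j,\cdot}$ with $j\ne i$. If $b-b_Q\in[\beta+W/2,\beta+W]$, then each of the $K$ integrals exceeds $k/20$ with probability $|S|/W$, and these events are independent. Let $n(s,b)$ count the intervals $Q$ of length $K^{1-i}$ for which all $K$ events occur. There are $K^{i-1}$ such intervals, so
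\[
\mathbb{E}\int_\R n(s,b)\dd b\ge\frac2k\,\mathbb{E}\Big(\frac{k}{16K\|\cR_su\|_2^2}\Big)^K .
\]
Integrate over $s\in[1/4,1/2]$, and use \eqref{total} and Jensen's inequality. We find a value of $\xi$ for which $\iint n\ge c_K'/k$, with $c_K'>0$. On the other hand, $n(s,b)\le20\,\cR_su(b)/k$, so $\iint n^2\le1200K/k$ by \eqref{total}. The Cauchy--Schwarz inequality gives $|\{n\ge1\}|\ge c_K/k$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{sec:key}
Take $L,\lambda,v,K$ from Lemma \ref{kakeya} with $\Lambda=16(2\alpha+1)$. Write the squares of $v$ as $[\frac dK,\frac{d+1}K)\times[\varphi_d,\varphi_d+\frac1K)$ for $0\le d<K$, and put
\[
E_d=\Big[\varphi_d-\frac1K,\ \varphi_d+\frac2K\Big]+3\mathbb{Z}.
\]
Fix a test and $f\in\mathcal{D}$, with $M=\|f\|_1>0$. As $\gamma\ne0$, there is $t_0>0$ such that $T_0=[t_0,2^Lt_0]$ is disjoint from $T$ and $t^\gamma\ge\|f\|_\infty$ on $T_0$. The integrand in \eqref{imit} is at most $2M|P|$. So, after trimming the intervals and decreasing $\varepsilon$, we may assume that each $P\in\mathcal{P}$ is at positive distance from $J$.

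\smallskip
\emph{Step 1: The reserved directions.} The lines normal to $e_\tau$ have slope $s(\tau)=\tau/\sqrt{1-\tau^2}$, and $1\le s'\le2$ on $\mathbb{I}$. Let $s(J)$ have endpoints $s_0$ and $s_0+\delta$. Let $u$ be the image of the density of Lemma \ref{block} under $(y_1,y_2)\mapsto(y_1,s_0y_1+\delta y_2)$. Put $h=k/(20\delta)$, and let $\cV$ be the set of $(\tau,b)\in J\times\R$ for which $y_2=b+s(\tau)y_1$ is $h$-rich. Then $|\cV|\ge c_K\delta^2/(2k)$, and so
\begin{equation}\label{transfer}
h|\cV|\ge c|J|,\qquad\int_P\|\cR_{s(\tau)}u\|_2^2\dd\tau\le C_1\quad(P\in\mathcal{P}).
\end{equation}
Here $c=c_K/40$ depends only on $\alpha$ and $\gamma$, and $C_1$ is independent of $k$. Put
\[
\Theta=\frac{t_0^{1+\gamma}}{\lambda h},
\]
and note that $\Theta\to0$ as $k\to\infty$.

For $(\tau,b)\in\cV$, let $Q$ be the first $K$-adic interval, in a fixed enumeration, that satisfies \eqref{rich}. Let $h_d\ge h$ be the corresponding integrals. For $y=(z,b+s(\tau)z)$ with $z\in Q_d$, define
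\[
H(y,\tau,\zeta)=\frac h{h_d}\,u(y)\,\one_{E_d}\Big(\frac{t_0\zeta}{|Q|}\Big),
\]
and let $H=0$ elsewhere. Then $0\le H\le u(y)\one_J(\tau)$, and $H$ has period $3/t_0$ in $\zeta$. We always use the normalized measure on a period for the variable $\zeta$. Each $E_d$ has density $1/K$, so $\|H\|_1=h|\cV|$. Define
\begin{align*}
\cW_tH(\tau,b,\zeta)&=\int_\R H\big((z,b+s(\tau)z),\tau,\zeta+z/t\big)\dd z,\\
\cG^0(H)&=\int_{T_0}|\{\Theta\,\cW_tH>t^{1+\gamma}\}|\,t^\gamma\dd t .
\end{align*}

Let $(\tau,b)\in\cV$, $t\in T_0$ and $\rho=t_0/t\le1$. Parametrize $Q$ by $z=z_Q+|Q|w$, $0\le w<1$. In the integral defining $\cW_tH$, the argument of $\one_{E_d}$ is $\zeta'+\rho w$, where $\zeta'=t_0(\zeta+z_Q/t)/|Q|$. We reduce $\zeta'$ modulo $3$ to $[-1,2)$. If the line $y_2=\zeta'+\rho y_1$ meets the $d$-th square of $v$, then $\zeta'+\rho w\in E_d$ for all $z\in Q_d$, so $Q_d$ contributes $h$. Each square contributes at most $1$ to $\cR_\rho v$. Hence
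\[
\cW_tH(\tau,b,\zeta)\ge h\,\cR_\rho v(\zeta').
\]
The variable $\zeta'$ is uniform on $[-1,2)$, which contains the support of $\cR_\rho v$. Since $t^{1+\gamma}=\Theta h\lambda\rho^{-1-\gamma}$, Lemma \ref{kakeya} gives $\cG^0(H)\ge\frac13\Lambda\Theta h|\cV|$.

We now mollify $u$ and $H$ in $y$ with the same kernel, mollify $H$ in $(\tau,\zeta)$, and multiply it by a continuous cutoff supported in $J$. This preserves \eqref{transfer} and the bound $0\le H\le u(y)\one_J(\tau)$. As $\cW_t$ is a contraction in $L^1$, lower semicontinuity allows us to assume that $u$ and $H$ are continuous and that
\begin{equation}\label{H}
\cG^0(H)>\tfrac14\Lambda\Theta h|\cV|,\qquad\|H\|_1<2h|\cV|.
\end{equation}

\smallskip
\emph{Step 2: One small copy.} For $r>0$ let
\[
u_r(y)=r^{-2}u(y/r),\qquad F_r(y,\tau)=r^{-2}H(y/r,\tau,\tau/r).
\]
Use the coordinates $x=te_\psi+(0,rb)$, for which $\mathrm{d}x=rt\dd\psi\dd b$. If $\tau=\psi+rz/t$, then
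\[
x-te_\tau=r\big(z,\ b+s(\psi)z+O(r)\big)
\]
for bounded $z$, uniformly for $t\in T\cup T_0$. By the uniform continuity of $H$,
\[
rt\,\cA_tF_r(x)=\cW_tH(\psi,b,\psi/r)+o(1)\qquad\text{uniformly as }r\to0 .
\]
Let $\nu$ be the measure $t^{\gamma-1}\dd x\dd t$, and let
\[
G_r=\{(x,t)\in\R^2\times T_0:\Theta r\,\cA_tF_r(x)>t^\gamma\}.
\]
As $r\to0$, the variable $\psi/r$ becomes equidistributed modulo the period. Approximating the indicator of the open set $\{\Theta\cW_tH>t^{1+\gamma}\}$ from below by compactly supported continuous functions, we obtain
\begin{equation}\label{onecopy}
\liminf_{r\to0}r^{-1}\nu(G_r)\ge\cG^0(H).
\end{equation}
Equidistribution also gives $\|F_r\|_1\to\|H\|_1$. In the same coordinates, dominated convergence gives
\begin{equation}\label{leak}
\lim_{r\to0}r\int_T\|\cA_t(u_r\otimes\one_P)\|_2^2\dd t=\int_T\frac{\mathrm{d}t}t\int_P\|\cR_{s(\tau)}u\|_2^2\dd\tau\le C_1\int_T\frac{\mathrm{d}t}t .
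\end{equation}

\smallskip
\emph{Step 3: Many random copies.} Let $Y_1,\dots,Y_n$ be independent points with density $f/M$, and let $r=M/(n\Theta)$. Put
\[
g=\frac Mn\sum_{j=1}^nu_r(\cdot-Y_j),\qquad F=\frac Mn\sum_{j=1}^nF_r(\cdot-Y_j,\cdot).
\]
Then $g\in\mathcal{D}$, $\|g\|_1=M$, $0\le F\le g\otimes\one_J$ and $\|F\|_1=M\|F_r\|_1$.

We have $\mathbb{E}g=f*u_r\to f$ in $L^1$ as $n\to\infty$. By independence,
\[
\mathbb{E}\,\big\|\cA_t\big((g-\mathbb{E}g)\otimes\one_P\big)\big\|_2^2\le M\Theta\,r\,\|\cA_t(u_r\otimes\one_P)\|_2^2 .
\]
For $t\in T$ and small $r$, the functions on the left are supported in a ball that depends only on $f$ and $T$. So, by \eqref{leak}, the expectation of the left-hand side of \eqref{imit} has upper limit at most $C_2\Theta^{1/2}$ as $n\to\infty$, with $C_2$ independent of $k$. We fix $k$ so large that, for all large $n$, the function $g$ imitates $f$ with probability greater than $2/3$.

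The set $\{\cA_tF>t^\gamma\}$ contains $G=\bigcup_j\big(G_r+(Y_j,0)\big)$. For $t\in T_0$, let $\pi(x,t)$ be the probability that $(x-Y_1,t)\in G_r$. By Markov's inequality and the choice of $t_0$,
\[
\pi(x,t)\le\frac{\|f\|_\infty\|\cA_tF_r\|_1}{n\,t^\gamma}\le\frac1n .
\]
Hence $(x,t)\in G$ with probability $1-(1-\pi)^n\ge n\pi/2$, and $\mathbb{E}\,\nu(G)\ge\frac n2\nu(G_r)$. Since always $\nu(G)\le n\nu(G_r)$, we have $\nu(G)\ge\frac n4\nu(G_r)$ with probability at least $1/3$.

For large $n$ we can therefore choose the points so that both events occur. By \eqref{H}, \eqref{onecopy} and $n\Theta r=M$,
\[
\cG_{T^c}(F)\ge\frac\Lambda{16}Mh|\cV|=(2\alpha+1)Mh|\cV|,\qquad\|F\|_1\le2Mh|\cV| .
\]
In view of \eqref{transfer}, this proves the proposition. \qed

\subsection{Integrable kernels}
Theorem \ref{sphere} shows that integrability of the kernel alone is not enough for the endpoint estimate.

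\begin{corollary}
Let $N\ge2$, $\gamma\ne0$ and $p=1$. There is a radial probability density $\phi\in L^1(\R^N)$ with compact support such that \eqref{sph} fails for $T_tf=t^{-N}\phi(\cdot/t)*f$.
\end{corollary}

\begin{proof}
Convolve $\sigma$ with radial mollifiers supported in the unit ball. By Theorem \ref{sphere} and lower semicontinuity, we obtain probability densities $\phi_j$ for which the best constant in \eqref{sph}, tested on nonnegative functions, exceeds $4^j$. By positivity, the constant for $\phi=\sum_{j\ge1}2^{-j}\phi_j$ exceeds $2^j$ for every $j$.
\end{proof}

\end{document}
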